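\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,dsfont,enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Exa}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\1}{\mathds{1}}
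\newcommand{\eps}{\varepsilon}
\newcommand{\Fbar}{\overline{F}}
\newcommand{\Zbar}{\overline{Z}}
\newcommand{\Pbar}{\overline{\Phi}}
\newcommand{\St}{\widetilde{S}}

\begin{document}
\title{Nagaev's theorem for the branching random walk on the whole axis -- the exact constant and almost sure convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the tail of the random measure $Z_n=\sum_{|u|=n}\e^{-V_u}\delta_{V_u}$ of a branching random walk whose associated random walk satisfies Nagaev's theorem. The only further assumption is that Biggins' martingale has a non-degenerate limit $W$. For every sequence of thresholds, the Gaussian term of Nagaev's formula is multiplied by $W$ and the big-jump term by $W\theta_n(t)$, with an explicit deterministic $\theta_n(t)\in[0,1]$. This gives a necessary and sufficient condition for a limit theorem of Stonner. The formula holds almost surely, uniformly in $t\le T_n$, if $\sum_n n^{-2}\log T_n<\infty$, and this test is sharp. In the big-jump domain, the result in probability needs neither regular variation nor a finite mean.

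\smallskip\noindent
{\bf MSC:} 60J80 $\cdot$ 60F10 $\cdot$ 60F15
\end{abstract}

\section{Introduction}
This article determines the form that Nagaev's theorem takes for the branching random walk. Let $(S_n)$ be a random walk with mean $c$, variance $\sigma^2$ and a finite absolute moment of some order greater than two. Suppose that $\Fbar(t)=\Prob(S_1>t)$ is regularly varying with index $-p<-2$. By \cite{Nag79},
\begin{equation}\label{eq:intro-nagaev}
\Prob(S_n>nc+t)\sim \Pbar\Big(\frac{t}{\sigma\sqrt n}\Big)+n\Fbar(t)
\end{equation}
uniformly in $t\ge\sqrt n$, where $\Pbar$ is the standard normal tail. The second term comes from paths with one big jump. It dominates when $t\ge a\sigma\sqrt{n\log n}$ with $a>\sqrt{p-2}$.

Now consider a branching random walk with positions $V_u$, normalized so that the random measure $Z_n=\sum_{|u|=n}\e^{-V_u}\delta_{V_u}$ has expected total mass one. Its intensity is the law of the position $S_n$ of the \emph{associated random walk}. Its total mass $W_n$ is \emph{Biggins' martingale}, with limit $W$. Write $\Zbar_n(t)=Z_n((t,\infty))$. The central limit theorem for $Z_n$, and its large deviations under exponential moment conditions, are classical \cite{Big79,Big90,Big92}. In the heavy-tailed case, Stonner \cite[Theorem 2.5]{Sto26} proved that
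\begin{equation}\label{eq:stonner}
\frac{\Zbar_n(nc+t_n)}{n\Fbar(t_n)}\longrightarrow W\quad\text{in }L^1
\end{equation}
for $t_n\ge a\sigma\sqrt{n\log n}$. That theorem requires $W_n$ to converge in $L^\gamma$ for some $\gamma>1$. It also requires either a growth condition that forces $\log t_n=o(n)$, or a uniform $L^\gamma$ bound on
\[
\eta_t\coloneqq \Zbar_1(t)/\Fbar(t).
\]
Stonner points to the problem of replacing the $L^\gamma$ assumption by the $L\log L$ condition, suggests that almost sure convergence should hold under suitable conditions, and shows that $t_n$ cannot always be arbitrary \cite[Example 2.3(c), Remark 2.6(b),(d)]{Sto26}.

We address all three points. Under the $L\log L$ condition, the analogue of \eqref{eq:intro-nagaev} is
\begin{equation}\label{eq:intro-main}
\Zbar_n(nc+t)\approx W\Big(\Pbar\Big(\frac{t}{\sigma\sqrt n}\Big)+\theta_n(t)\,n\Fbar(t)\Big),
\qquad
\theta_n(t)\approx\bbE\Big[\eta_t\Big(1-\frac{\log_+\eta_t}{cn}\Big)_+\Big].
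\end{equation}
This holds in probability along every sequence of thresholds. It holds almost surely, uniformly in $t\le T_n$, under a sharp integral test on $T_n$ (Theorem \ref{thm:main} and Proposition \ref{prop:sharp}). It follows that \eqref{eq:stonner} is true exactly when $\theta_n(t_n)\to1$. Under $L\log L$ alone, \eqref{eq:stonner} can fail for every $t_n\ge a\sigma\sqrt{n\log n}$.

The factor $\theta_n$ has the following meaning. A parent in generation $k$ typically has weight about $\e^{-ck}$, so this generation supplies about $\e^{ck}$ samples of $\eta_t$. Values of $\eta_t$ much larger than $\e^{ck}$ contribute to the mean, but they are absent from the sample. The factor $\theta_n(t)$ is the proportion of the mean that remains, averaged over $k<n$.

\subsection{Notation and overview}
We use $x\wedge y$ and $x\vee y$ for minimum and maximum, and put $x_+=x\vee0$ and $\log_+x=\log(x\vee1)$. The letter $C$ denotes finite constants that depend only on the model and may change from line to line. Further dependence is shown by a subscript.

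Section \ref{sec:results} contains the model, examples and results. The proofs are in Section \ref{sec:proof}, apart from one proposition that is proved in Section \ref{sec:reduction}. Appendix \ref{sec:sharp} proves that the integral test is sharp.

\section{Model setup and main results}\label{sec:results}
\subsection{Branching random walk}
Let $\xi$ be a point process on $\R$, possibly with infinitely many points. Generation $0$ consists of one particle at the origin. Each particle $u$, at position $V_u$ in generation $|u|$, has children whose displacements from $V_u$ form an independent copy of $\xi$. Sums over $u$ range over the particles that are born. Let $\F_n$ be the $\sigma$-algebra generated by the process up to generation $n$. For a functional $Y$ of the process, $[Y]_u$ denotes the same functional of the subtree of $u$, translated so that $u$ is at the origin.

Put $m(s)=\bbE\sum_{|u|=1}\e^{-sV_u}$. We always assume $m(1)=1$, so that $F=\bbE[Z_1(\cdot)]$ is a probability measure. Under $\Prob$, the associated random walk $(S_n)$ starts at $0$ and has step law $F$. Its mean and variance, when they exist, are $c$ and $\sigma^2$. We write $W=\lim_n W_n$ and $W^*=\sup_nW_n\ge1$.

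\subsection{Assumptions, examples and result statement}
Our standing assumption is
\begin{equation}\tag{H1}\label{H1}
m(1)=1,\qquad S_n\to\infty\ \text{ almost surely},\qquad \bbE W=1 .
\end{equation}
If $m(1)=1$ and $\E|S_1|<\infty$, then by Biggins' theorem \cite{Big77,Lyo97} this is equivalent to $c>0$ together with the $L\log L$ condition $\bbE[W_1\log_+W_1]<\infty$. For infinite mean, see \cite{AI09}. The hypothesis of Nagaev's theorem is
\begin{equation}\tag{H2}\label{H2}
\Fbar\text{ is regularly varying with index }-p<-2,\qquad \E|S_1|^{2+\delta}<\infty\text{ for some }\delta\in(0,1].
\end{equation}
For one part of the main theorem we assume in addition that
\begin{equation}\tag{H3}\label{H3}
m(\gamma)<1\quad\text{and}\quad\sup_{t\in\R}\bbE[\eta_t^\gamma]<\infty\qquad\text{for some }\gamma\in(1,2].
\end{equation}
Assumptions (A1)--(A4) of \cite{Sto26}, with $p>2$, imply \eqref{H1} and \eqref{H2}, since $m(\gamma)<\infty$ makes the left tail of $F$ exponentially small. Adding (A5) of that paper gives \eqref{H3}.

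Whenever $\Fbar(t)>0$, the variable $\eta_t$ has mean one, and we define
\begin{equation}\label{eq:theta}
g_t(x)\coloneqq\bbE[\eta_t\wedge \e^x],\qquad \theta_n(t)\coloneqq\frac1n\sum_{k=0}^{n-1}\E[g_t(S_k)]\in[0,1].
\end{equation}
We show in Section \ref{sec:part1} that if $0<c<\infty$, then uniformly in $t$,
\begin{equation}\label{eq:theta-explicit}
\theta_n(t)=\bbE\Big[\eta_t\Big(1-\frac{\log_+\eta_t}{cn}\Big)_+\Big]+o(1).
\end{equation}

\begin{Exa}\label{exa}
Fix $p>2$. Both of the following models satisfy \eqref{H1} and \eqref{H2}.

(a) Let $\nu\ge2$ be an integer random variable with $\bbP(\log\nu>t)\sim t^{-p}$, and let $\xi=\nu\delta_{\log\nu}$. Then $W_n=1$ for all $n$, and (A1)--(A4) of \cite{Sto26} hold. Since $\eta_t=\1\{\log\nu>t\}/\Fbar(t)$, for $t_n\to\infty$ we get
\[
\theta_n(t_n)=\Big(1-\frac{p\log t_n}{cn}\Big)_++o(1).
\]

(b) Let $\Fbar(x)=x^{-p}$ for $x\ge1$, let $0<\beta<p$, and put $\nu(x)=\lceil \exp(x+x^\beta)\rceil$. Take $\xi=\nu(x)\delta_x$ with probability $\e^x\nu(x)^{-1}F(\dd x)$, and $\xi=0$ otherwise. The step law is $F$, and $\log W_1=x^\beta+O(1)$ when $\xi\neq0$. Hence the $L\log L$ condition holds. Under the measure $\eta_t\,\dd\bbP$ with $t\ge1$, the ratio $x/t$ has law $F$ and $\log\eta_t=x^\beta+p\log t+O(1)$. Therefore, for $t_n\to\infty$,
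\[
\theta_n(t_n)=\E\Big(1-\frac{(t_nS_1)^\beta}{cn}\Big)_++o(1).
\]
For $\beta=2$ this tends to $0$ whenever $t_n/\sqrt n\to\infty$. For $\beta=1$ and $t_n/(cn)\to z\in[0,\infty]$, the limit is $1-(pz-z^p)/(p-1)$ if $z\le1$, and $0$ if $z\ge1$. The same limit arises in \cite[Example 2.3(c)]{Sto26}, where also $\log W_1$ equals the displacement.
\end{Exa}

To state the main theorem, put $\Pbar_n(t)=\Pbar(t/(\sigma\sqrt n))$ and $t^*=t\vee\sqrt n$. The relative error in \eqref{eq:intro-main} is
\[
\cE_n(t)\coloneqq\frac{\Zbar_n(nc+t)-W\big(\Pbar_n(t)+\theta_n(t^*)\,n\Fbar(t^*)\big)}{\Prob(S_n>nc+t)},\qquad t\in\R .
\]

\begin{Thm}\label{thm:main}
Assume \eqref{H1} and \eqref{H2}.
\begin{enumerate}[(a)]
\item For every real sequence $(t_n)$, we have $\cE_n(t_n)\to0$ in probability.
\item If $T_n\ge1$ is nondecreasing and
\begin{equation}\label{eq:test}
\sum_{n\ge1}\frac{\log T_n}{n^2}<\infty,
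\end{equation}
then $\sup_{t\le T_n}|\cE_n(t)|\to0$ almost surely.
\item If \eqref{H3} holds too, then for every real sequence $(t_n)$,
\[
\frac{\Zbar_n(nc+t_n)}{\Prob(S_n>nc+t_n)}\to W\quad\text{almost surely}.
\]
If $t_n\ge a\sigma\sqrt{n\log n}$ with $a>\sqrt{p-2}$, the convergence also holds in $L^\gamma$.
\end{enumerate}
\end{Thm}

\begin{Prop}\label{prop:sharp}
Consider Example \ref{exa}(a).
\begin{enumerate}[(a)]
\item If $T_n\ge1$ is nondecreasing and \eqref{eq:test} fails, then $\limsup_n\sup_{t\le T_n}\cE_n(t)=\infty$ almost surely.
\item For $t_n=\exp(n/\log n)$, the ratio in \eqref{eq:stonner} tends to $1$ in $L^1$, but its upper limit is almost surely infinite.
\end{enumerate}
\end{Prop}

For convergence in probability in the big-jump domain, it is enough that the associated random walk obeys the principle of one big jump.

\begin{Thm}\label{thm:general}
Assume \eqref{H1}. Let $(x_n)$ and $(t_n)$ be real sequences with
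\begin{equation}\label{eq:BJ}
0<n\Fbar(t_n)\to0,\qquad \Prob(S_n>x_n)\sim n\Fbar(t_n),\qquad \Prob(S_n>x_n\mid S_1>t_n)\to1 .
\end{equation}
Then
\[
\frac{\Zbar_n(x_n)}{n\Fbar(t_n)}-W\theta_n(t_n)\to0\quad\text{in probability}.
\]
\end{Thm}

\begin{Cor}\label{cor:iff}
Assume \eqref{H1}, $\E|S_1|<\infty$ and \eqref{eq:BJ}. Then the following are equivalent:
\begin{enumerate}[(i)]
\item $\Zbar_n(x_n)/(n\Fbar(t_n))\to W$ in $L^1$;
\item the same convergence holds in probability;
\item $\bbE[\eta_{t_n};\,\eta_{t_n}>\e^{\eps n}]\to0$ for every $\eps>0$.
\end{enumerate}
\end{Cor}

\begin{Rem}\label{rem}
(a) The middle relation in \eqref{eq:BJ} is the classical big-jump asymptotics. Its range of validity for subexponential laws, including lognormal and Weibull ones, is studied in \cite{DDS08}. The last relation holds for $x_n=c_n+t_n$ if $(S_{n-1}-c_n)/b_n$ is tight for some $b_n>0$ such that $\Fbar(t_n+Kb_n)\sim\Fbar(t_n)$ for all $K>0$. In particular, \eqref{H2} implies \eqref{eq:BJ} for $x_n=nc+t_n$ and $t_n\ge a\sigma\sqrt{n\log n}$, $a>\sqrt{p-2}$. So (iii) is necessary and sufficient for \eqref{eq:stonner}.

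(b) The expectation in (iii) is at most $\Fbar(t_n)^{-1}\bbE[W_1;\,W_1>\e^{\eps n}\Fbar(t_n)]$. Under \eqref{H2}, condition (iii) therefore holds if $\bbE W_1^\gamma<\infty$ for some $\gamma>1$ and $\log t_n=o(n)$. It also holds if $(\eta_t)$ is uniformly integrable. These two cases contain the $L^1$ statements of \cite[Theorem 2.5]{Sto26}. Theorem \ref{thm:main}(c) improves the convergence in $L^q$, $q<2-1/\gamma$, obtained there to convergence in $L^\gamma$ and almost surely.

(c) Condition \eqref{eq:test} implies $\log T_n=o(n)$. So if also $\bbE W_1^\gamma<\infty$ for some $\gamma>1$, Theorem \ref{thm:main}(b) becomes
\[
\sup_{t\le T_n}\Big|\frac{\Zbar_n(nc+t)}{\Prob(S_n>nc+t)}-W\Big|\to0\quad\text{almost surely}.
\]

(d) The test \eqref{eq:test} is sharp for the class of models considered, but we do not claim that it is necessary for each individual $\xi$. When $\theta_n(t_n)\to0$ in the big-jump domain, our results give $\Zbar_n(x_n)=o(n\Fbar(t_n))$ in probability and do not identify the smaller order.
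\end{Rem}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:general}}\label{sec:proof}
Assumption \eqref{H1} is in force from now on.

\subsection{Preliminaries}
\subsubsection*{Paths and the many-to-one formula}
Let $u_0,\dots,u_n=u$ be the ancestral line of a particle in generation $n$. The \emph{path} of $u$ is the sequence of pairs $(V_{u_k}-V_{u_{k-1}},\log[W_1]_{u_{k-1}})$, $1\le k\le n$. Under $\Prob$, let $(X_k,L_k)$, $k\ge1$, be i.i.d.\ with
\[
\E f(X_1,L_1)=\bbE\sum_{|u|=1}\e^{-V_u}f(V_u,\log W_1),
\]
and let $(\G_n)$ be their natural filtration. We take $S_n=X_1+\dots+X_n$, and put $M_n=\max_{k\le n}X_k$ and $\St_n=S_n-nc$. The $L\log L$ condition reads $\E(L_1)_+<\infty$.

For $\G_n$-measurable $f\ge0$, let $Z_n[f]$ be the sum over $|u|=n$ of $\e^{-V_u}$ times the value of $f$ on the path of $u$. For events we write $Z_n[A]=Z_n[\1_A]$. Induction with the branching property gives the many-to-one formula (cf.\ \cite{Shi15}):
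\begin{equation}\label{eq:m21}
\bbE\big[Z_n[f]\,\big|\,\F_k\big]=Z_k\big[\E[f\mid\G_k]\big],\qquad 0\le k\le n.
\end{equation}
We also use the inequality of von Bahr and Esseen \cite{vBE65}: if $Y_j$ are independent and centered and $1\le\gamma\le2$, then $\bbE|\sum_jY_j|^\gamma\le2\sum_j\bbE|Y_j|^\gamma$.

\begin{Lemma}\label{lem:basic}
\begin{enumerate}[(a)]
\item If $A_n\in\G_n$ for all $n$ and $x>0$, then $\bbP(\sup_nZ_n[A_n]>x)\le x^{-1}\Prob(\bigcup_nA_n)$.
\item For every interval $I$ of length $|I|$, we have $\sum_{k\ge0}\Prob(S_k\in I)\le C(1+|I|)$.
\item $W^*$ is integrable. Under \eqref{H3} it belongs to $L^\gamma$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) Let $A=\bigcup_nA_n$. Then $Z_n[A_n]\le Z_n[\Prob(A\mid\G_n)]$, and by \eqref{eq:m21} the right-hand side is a martingale with mean $\Prob(A)$. Apply Doob's inequality.

(b) The walk is transient. By the strong Markov property, the expected time it spends in any interval of length one is at most $\sum_k\Prob(|S_k|\le1)<\infty$.

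(c) The first assertion is known (see \cite{Big79,AI09}), and we recall the argument. Choose $K$ with $\bbE[W\wedge K]\ge1/2$. By Fatou's lemma, $W\ge\sum_{|u|=n}\e^{-V_u}([W]_u\wedge K)$. Given $\F_n$, this sum is at most $KW_n$ and has mean at least $W_n/2$. On $\{W_n>0\}$ it therefore exceeds $W_n/4$ with conditional probability at least $1/(4K)$. Taking the first $n$ with $W_n>x$ gives $\bbP(W^*>x)\le4K\,\bbP(W>x/4)$, which is integrable in $x$.

Under \eqref{H3}, letting $t\to-\infty$ shows that $W_1\in L^\gamma$. The von Bahr--Esseen inequality gives $\|W_{k+1}-W_k\|_\gamma\le Cm(\gamma)^{k/\gamma}$, which is summable.
\end{proof}

\subsubsection*{Nagaev's theorem}
The following is \cite[Theorem 1.9]{Nag79}, supplemented by the central limit theorem for $t\le\sigma\sqrt n$.
\begin{Thm}\label{thm:nagaev}
Assume \eqref{H2}. As $n\to\infty$, uniformly in $t\in\R$,
\[
\Prob(\St_n>t)\sim H_n(t)\coloneqq\Pbar_n(t)+n\Fbar(t^*).
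\]
For $a>\sqrt{p-2}$, we have $H_n(t)\sim n\Fbar(t)$ uniformly in $t\ge a\sigma\sqrt{n\log n}$.
\end{Thm}

\subsection{Overview}
The central object is the mass of the particles whose path contains a step larger than $t$,
\[
J_n(t)\coloneqq Z_n[M_n>t].
\]
The reduction to such particles appears in \cite[Remark 2.6(a)]{Sto26}, although the proof there proceeds along first-passage lines. We sort the particles by the parent at which the first such step occurs.

Part 1 studies averages over the first $n$ generations. Part 2 shows that $J_n(t)\approx W\theta_n(t)\,n\Fbar(t)$. Its main tool is a weak-type maximal inequality, which gives an exceptional probability of order $1/n$ for each fixed $t$. Since about $\log T_n$ values of $t$ are needed, this leads to \eqref{eq:test}. Truncating at the reciprocal of the weight is a familiar device in laws of large numbers for branching processes; compare \cite{AH83,Ner81}. Part 3 compares $\Zbar_n$ with $J_n$.

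\subsection{Part 1: Averages over generations}\label{sec:part1}
For a distribution function $g$, such as $g_t$, put
\[
\Gamma_n(g)\coloneqq\frac1n\sum_{|u|<n}\e^{-V_u}g(V_u),\qquad\text{so that}\qquad\theta_n(t)=\bbE\Gamma_n(g_t).
\]
Suprema over $g$ below range over all distribution functions.

\begin{Lemma}\label{lem:avg}
\begin{enumerate}[(a)]
\item $|\bbE\Gamma_n(g(\cdot+y))-\bbE\Gamma_n(g)|\le C(1+|y|)/n$ for all $g$ and $y\in\R$.
\item $\sup_g\bbE|\Gamma_n(g)-W\,\bbE\Gamma_n(g)|\to0$.
\item If $\E|S_1|<\infty$, then uniformly in $g$ we have $\bbE\Gamma_n(g)=\frac1{cn}\int_0^{cn}g(x)\,\dd x+o(1)$. Moreover, $\sup_g|\Gamma_n(g)-W\,\bbE\Gamma_n(g)|\to0$ almost surely.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) We have $\sum_k\E|g(S_k+y)-g(S_k)|=\int\sum_k\Prob(S_k\in I_x)\,\dd g(x)$, where each $I_x$ is an interval of length $|y|$. Apply Lemma \ref{lem:basic}(b).

(b) Fix $r<n$. Up to an error of at most $r/n$ in $L^1$,
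\[
\Gamma_n(g)=\sum_{|u|=r}\e^{-V_u}Y_u,\qquad Y_u\coloneqq\frac1n\sum_{v}\e^{-(V_v-V_u)}g(V_v)\le[W^*]_u,
\]
where $v$ runs over $u$ and its descendants in generations below $n$. Given $\F_r$, the $Y_u$ are independent. By (a), their conditional means lie in $[0,1]$ and differ from $\bbE\Gamma_n(g)$ by at most $1\wedge\frac{r+C(1+|V_u|)}n$. Hence
\[
\sum_{|u|=r}\e^{-V_u}\bbE[Y_u\mid\F_r]-W_r\,\bbE\Gamma_n(g)\to0
\]
in $L^1$ as $n\to\infty$, uniformly in $g$. To bound the fluctuations, split each $Y_u$ according to whether $[W^*]_u\le K$ and $V_u>K$ both hold. The sum over this part has expected conditional variance at most $K^2\e^{-K}$. The remainder has mean at most $\bbE[W^*;W^*>K]+\Prob(S_r\le K)$. Thus the upper limit of the supremum in (b) is at most
\[
\bbE|W_r-W|+K\e^{-K/2}+2\bbE[W^*;W^*>K]+2\Prob(S_r\le K).
\]
Let $r\to\infty$ and then $K\to\infty$.

(c) Let $0<\eps<c$. The strong law of large numbers and Lemma \ref{lem:basic}(a) give
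\begin{equation}\label{eq:conc}
Z_k\big[|S_k-ck|>\eps k\big]\to0\quad\text{almost surely}.
\end{equation}
Since $W_k\to W$, almost surely and uniformly in $g$,
\[
\frac Wn\sum_{k<n}g((c-\eps)k)-o(1)\le\Gamma_n(g)\le\frac Wn\sum_{k<n}g((c+\eps)k)+o(1).
\]
The same bounds hold for $\bbE\Gamma_n(g)$ with $1$ in place of $W$. By monotonicity, both averages $n^{-1}\sum_{k<n}g((c\pm\eps)k)$ are within $\eps/c+1/n$ of $(cn)^{-1}\int_0^{cn}g$. Let $\eps\downarrow0$.
\end{proof}

For $z\ge0$, the number $(cn)^{-1}\int_0^{cn}(z\wedge\e^x)\,\dd x$ differs from $z(1-\log_+z/(cn))_+$ by at most $z/(cn)$. So part (c) proves \eqref{eq:theta-explicit}. We also note that, for $t\le t'$ with $\Fbar(t')>0$,
\begin{equation}\label{eq:lip}
|\theta_n(t)-\theta_n(t')|\le\bbE|\eta_t-\eta_{t'}|\le2\big(1-\Fbar(t')/\Fbar(t)\big).
\end{equation}

\subsection{Part 2: The mass of the particles with a big jump}
Fix $t$ with $\Fbar(t)>0$. Let $\I_t$ be the set of particles whose path has no step larger than $t$. For a nonnegative functional $Y$ of the process, put
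\[
\eta_t^Y\coloneqq\frac1{\Fbar(t)}\sum_{|v|=1}\e^{-V_v}\1\{V_v>t\}[Y]_v,\qquad
\Sigma_n^Y\coloneqq\sum_{u\in\I_t,\,|u|<n}\e^{-V_u}[\eta_t^Y]_u .
\]
Then $\bbE[\eta_t^Y\mid\F_1]=\eta_t\,\bbE Y$. Jensen's inequality gives $\|\eta_t^Y\|_\gamma\le\|\eta_t\|_\gamma\|Y\|_\gamma$ for $\gamma\ge1$.

\begin{Lemma}\label{lem:weak}
Let $0\le Y\le Y'$ be integrable functionals and let $\lambda>0$. Put $\chi(x)=\bbE[\eta_t^Y(1\wedge \e^x/\eta_t^{Y'})]$, so that $0\le\chi\le\bbE Y$. Then
\[
\bbP\bigg(\sup_n\Big|\Sigma_n^Y-\sum_{u\in\I_t,\,|u|<n}\e^{-V_u}\chi(V_u+\log\lambda)\Big|>\lambda\bigg)\le\frac{C\,\bbE Y'}{\lambda}.
\]
Under \eqref{H3}, this probability is also at most $C\lambda^{-\gamma}\bbE[(Y')^\gamma]$. The constants do not depend on $t$.
\end{Lemma}
\begin{proof}
Let $\cH_k$ be generated by $\F_k$ and the subtrees of the particles of generation $k$ that are not in $\I_t$. This is a filtration. The pairs $([\eta_t^Y]_u,[\eta_t^{Y'}]_u)$ with $u\in\I_t$ and $|u|=k$ are $\cH_{k+1}$-measurable. Given $\cH_k$, they are independent copies of $(\eta_t^Y,\eta_t^{Y'})$. Put
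\[
\zeta_u\coloneqq\e^{-V_u}[\eta_t^Y]_u\Big(1\wedge\frac{\lambda\e^{V_u}}{[\eta_t^{Y'}]_u}\Big),\qquad
\Psi\coloneqq\bbE\sum_u1\wedge\big(\e^{-V_u}[\eta_t^{Y'}]_u/\lambda\big)^2 .
\]
With probability at least $1-\Psi$, we have $\zeta_u=\e^{-V_u}[\eta_t^Y]_u$ for all $u$. The sums
\[
\sum_{u\in\I_t,\,|u|<n}\big(\zeta_u-\e^{-V_u}\chi(V_u+\log\lambda)\big)
\]
form an $(\cH_n)$-martingale with second moments at most $\bbE\sum_u\zeta_u^2\le\lambda^2\Psi$. By Doob's inequality, the probability in the statement is at most $2\Psi$.

For a constant $z>0$, formula \eqref{eq:m21} and Lemma \ref{lem:basic}(b) give
\[
\bbE\sum_u1\wedge(\e^{-V_u}z)^2=z\sum_{k\ge0}\E\big[\e^{-|S_k-\log z|}\big]\le Cz .
\]
As $[\eta_t^{Y'}]_u$ is independent of $V_u$ and has mean $\bbE Y'$, we obtain $\Psi\le C\,\bbE Y'/\lambda$. Under \eqref{H3}, the inequality $1\wedge z^2\le z^\gamma$ gives $\Psi\le\lambda^{-\gamma}\|\eta_t^{Y'}\|_\gamma^\gamma\sum_km(\gamma)^k$.
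\end{proof}

\begin{Prop}\label{prop:jump}
Let $\Delta_n(t)\coloneqq J_n(t)/(n\Fbar(t))-W\theta_n(t)$.
\begin{enumerate}[(a)]
\item If $0<n\Fbar(t_n)\to0$, then $\Delta_n(t_n)\to0$ in probability.
\item Assume \eqref{H2}, and let $T_n\ge1$ be nondecreasing and satisfy \eqref{eq:test}. Then $\Delta_n(t)\to0$ almost surely, uniformly in $\sqrt n/2\le t\le T_n$.
\item Assume \eqref{H2} and \eqref{H3}. If $t_n\ge\sqrt n/2$, then $\Delta_n(t_n)\to0$ almost surely.
\end{enumerate}
\end{Prop}
\begin{proof}
Fix $\eps\in(0,1)$. Since $W^*$ is integrable, we can choose $K\geq 1$ and $l\in\N$ such that
\[
Y\coloneqq W\wedge K\quad\text{and}\quad R\coloneqq\sup_{j\ge l}|W_j-Y|\quad\text{satisfy}\quad\bbE R\le\eps .
\]
In particular $|\bbE Y-1|\le\eps$. Let $N>l$ and $\lambda=\eps N$. Apply Lemma \ref{lem:weak} to the pairs $(Y,K)$, $(R,R)$ and $(W^*,W^*)$. For the first pair, $\chi(x)=g_t(x-\log K)\,\bbE Y$. The three bounds hold simultaneously outside an event of probability at most $C_\eps/N$, or $C_\eps/N^\gamma$ under \eqref{H3}. We work outside this event and take $N\le n\le2N$.

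Sorting paths by their first step larger than $t$ gives
\[
\frac{J_n(t)}{\Fbar(t)}=\sum_{u\in\I_t,\,|u|<n}\e^{-V_u}\big[\eta_t^{W_{n-|u|-1}}\big]_u .
\]
We have $|W_j-Y|\le R$ for $j\ge l$, and $|W_j-Y|\le W^*$ for all $j$. Hence
\[
\Big|\frac{J_n(t)}{\Fbar(t)}-\Sigma_n^Y\Big|\le\Sigma_n^R+\big(\Sigma_n^{W^*}-\Sigma_{n-l}^{W^*}\big)\le3\lambda+\eps nW^*+ClW^* .
\]
Next, with $g=g_t(\cdot+\log(\eps N/K))$,
\[
\Big|\Sigma_n^Y-\sum_{u\in\I_t,\,|u|<n}\e^{-V_u}g(V_u)\Big|\le\lambda+\eps nW^* .
\]
Dropping the restriction $u\in\I_t$ changes the last sum by at most
\[
\sum_{k<n}J_k(t)\le n\Fbar(t)\,\Sigma_n^{W^*}\le n\Fbar(t)(\lambda+CnW^*).
\]
Altogether, for all $N\le n\le2N$,
\begin{equation}\label{eq:core}
\Big|\frac{J_n(t)}{n\Fbar(t)}-\Gamma_n(g)\Big|\le W^*\Big(6\eps+\frac{Cl}n+Cn\Fbar(t)\Big).
\end{equation}
By Lemma \ref{lem:avg}(a), $\bbE\Gamma_n(g)=\theta_n(t)+o(1)$ uniformly in $t$.

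(a) Take $N=n$ and $t=t_n$, use Lemma \ref{lem:avg}(b), and let $\eps\downarrow0$.

(b) Let $N$ run through the powers of two, and let $t$ run through the points $(1+\eps)^j$ in $[1,2T_{2N}]$. The exceptional probabilities sum to at most $C_\eps\sum_N(1+\log T_{2N})/N$. This is finite by \eqref{eq:test} and monotonicity. So almost surely \eqref{eq:core} holds at all these points for all large $N$. Under \eqref{H2} we have $n\Fbar(\sqrt n/4)\to0$. Lemma \ref{lem:avg}(c) then gives $|\Delta_n(t)|\le6\eps W^*+o(1)$, uniformly over the grid points in $[\sqrt n/4,2T_n]$. Between grid points we use monotonicity of $J_n$, regular variation and \eqref{eq:lip}. This bounds the upper limit of the supremum by $C\eps W^*$. Let $\eps\downarrow0$.

(c) Take $N=n$ and $t=t_n$. The exceptional probabilities $C_\eps n^{-\gamma}$ are summable, and we conclude with Lemma \ref{lem:avg}(c).
\end{proof}

\subsection{Part 3: Conclusion}
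\begin{proof}[Proof of Theorem \ref{thm:general} and Corollary \ref{cor:iff}]
By \eqref{eq:BJ} and Bonferroni's inequality,
\[
\Prob(S_n>x_n,\,M_n>t_n)\ge n\Fbar(t_n)\Prob(S_n>x_n\mid X_1>t_n)-(n\Fbar(t_n))^2\sim n\Fbar(t_n).
\]
Each of the events $\{S_n>x_n\}$ and $\{M_n>t_n\}$ has probability at most $(1+o(1))n\Fbar(t_n)$. Their symmetric difference therefore has probability $o(n\Fbar(t_n))$. By \eqref{eq:m21}, $\bbE|\Zbar_n(x_n)-J_n(t_n)|=o(n\Fbar(t_n))$. The theorem now follows from Proposition \ref{prop:jump}(a).

In the corollary, the variables are nonnegative and their means tend to $1=\bbE W$. So (i) and (ii) are equivalent. Since $\bbP(W>0)>0$, (ii) is equivalent to $\theta_n(t_n)\to1$. By \eqref{eq:theta-explicit}, this means that $n^{-1}\log_+\eta_{t_n}\to0$ in probability under the measures $\eta_{t_n}\dd\bbP$, which is (iii).
\end{proof}

Theorem \ref{thm:main} needs an almost sure comparison of $\Zbar_n$ with $J_n$ that includes the Gaussian range. We prove it in Section \ref{sec:reduction}.

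\begin{Prop}\label{prop:reduction}
Assume \eqref{H1} and \eqref{H2}, and let $\eps\in(0,1/2]$. Almost surely, for all sufficiently large $n$ and all $t\in\R$,
\[
J_n((1+\eps)t^*)-\eps H_n(t)\le\Zbar_n(nc+t)-W\Pbar_n(t)\le J_n((1-\eps)t^*)+\eps H_n(t).
\]
\end{Prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By regular variation and \eqref{eq:lip}, for large $n$ and all $t$,
\[
\big|\Fbar((1\pm\eps)t^*)\,\theta_n((1\pm\eps)t^*)-\Fbar(t^*)\theta_n(t^*)\big|\le C\eps\Fbar(t^*).
\]
Proposition \ref{prop:reduction} and Theorem \ref{thm:nagaev} thus give, almost surely for large $n$ and all $t$,
\[
|\cE_n(t)|\le C\eps(1+W)+C\max_\pm|\Delta_n((1\pm\eps)t^*)| .
\]
Apply Proposition \ref{prop:jump}, with $2(T_n\vee\sqrt n)$ in place of $T_n$ for part (b), and let $\eps\downarrow0$. This proves (a) and (b), and shows that $\cE_n(t_n)\to0$ almost surely under \eqref{H3}. In that case $(\eta_t)$ is uniformly integrable, so $\theta_n\to1$ uniformly by \eqref{eq:theta-explicit}. This gives the almost sure statement in (c).

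It remains to prove convergence in $L^\gamma$. Put $\alpha_n=n\Fbar(t_n)$ and $\Pi_k=\alpha_n^{-1}\bbE[\Zbar_n(nc+t_n)\mid\F_k]$ for $k\le n$. Choose $\eps>0$ with $(1-2\eps)a>\sqrt{p-2}$. Since $\inf_j\Prob(\St_j\ge0)>0$, Theorem \ref{thm:nagaev} gives, for large $n$ and all $j\le n$,
\begin{equation}\label{eq:Gj}
\Prob(\St_j>(1-2\eps)t_n)\le C\,\Prob(\St_n>(1-2\eps)t_n)\le C_\eps\alpha_n .
\end{equation}
Write $\Pi_{k+1}=\sum_{|u|=k}\e^{-V_u}f_u$, where $\e^{-V_u}f_u$ collects the contributions of the children of $u$. Given $\F_k$, the $f_u$ are independent, and $f_u\le[W_1]_u/\alpha_n$. If $V_u\le\eps t_n$, then \eqref{eq:Gj} gives the better bound $f_u\le C_\eps[W_1+\eta_{\eps t_n}]_u$. By the von Bahr--Esseen inequality and \eqref{H3},
\begin{align*}
\bbE|\Pi_{k+1}-\Pi_k|^\gamma&\le C_\eps\,\bbE\sum_{|u|=k}\e^{-\gamma V_u}\big(1+\alpha_n^{-\gamma}\1\{V_u>\eps t_n\}\big)\\
&\le C_\eps m(\gamma)^k+C_\eps\alpha_n^{-\gamma}\e^{-(\gamma-1)\eps t_n/2}\,m\big(\tfrac{1+\gamma}2\big)^k\le C_\eps m(\gamma)^{k/2}.
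\end{align*}
The last step uses regular variation and the log-convexity of $m$. So $\|\Pi_n-\Pi_r\|_\gamma$ is small for large $r$, uniformly in $n\ge r$.

For fixed $r$, \eqref{eq:Gj} gives $\Pi_r\le C_\eps W_r+J_r(\eps t_n/r)/\alpha_n$. We have $J_r(s)\le\Fbar(s)\Sigma_r^{W^*}$, with $\Sigma_r^{W^*}$ formed at level $s$, and $\|\Sigma_r^{W^*}\|_\gamma\le Cr$ by Jensen's inequality. Hence $\|J_r(\eps t_n/r)/\alpha_n\|_\gamma\le C_{\eps,r}/n$. It follows that $\Pi_n^\gamma$ is uniformly integrable over large $n$, and so $\Pi_n\to W$ in $L^\gamma$.
\end{proof}

\section{Proof of Proposition \ref{prop:reduction}}\label{sec:reduction}
Throughout, $N$ is a large power of two and $N\le n\le2N$. We call a quantity \emph{negligible} if it is almost surely $o(H_n(t))$ as $N\to\infty$, uniformly in $n$ and in the range of $t$ under consideration. The word ``eventually'' means almost surely for all large $N$. Put
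\[
b=(p+3)\sigma,\quad\omega=\frac\delta{50},\quad\rho=\frac{\omega\sigma^2}{3b},\qquad
\tau_i=2^ib\sqrt{N\log N},\quad y_i=2^i\rho\sqrt{N\log N}\quad(i\ge0).
\]
Given $t$, let $i=0$ if $t\le2\tau_0$, and otherwise define $i\ge1$ by $\tau_i<t\le2\tau_i$. Write $y=y_i$. Regular variation gives $N\Fbar(y)\le CH_n(t)$. We split
\[
\Zbar_n(nc+t)=Q_n(t)+B_n(t),\qquad Q_n(t)=Z_n[\St_n>t,\,M_n>y],\quad B_n(t)=Z_n[\St_n>t,\,M_n\le y].
\]
Step 1 compares $Q_n(t)$ with $J_n$. Steps 2 and 3 show that $B_n(t)-W\Pbar_n(t)$ is negligible. Together these prove the proposition.

In Steps 2 and 3 we tilt the truncated steps exponentially, as in the proofs of the Fuk--Nagaev inequalities \cite{Nag79}. For $\lambda\ge0$, let $\varphi(\lambda)=\E[\e^{\lambda(X_1-c)};X_1\le y]$. From $\e^z\le1+z+z^2/2+|z|^{2+\delta}\e^{z_+}$ and $1+z+z^2/2\ge0$ we get
\begin{equation}\label{eq:phi}
\varphi(\lambda)\le\exp\big(\sigma^2\lambda^2/2+C\lambda^{2+\delta}\e^{\lambda y}\big).
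\end{equation}
The process $\varphi(\lambda)^{-k}\e^{\lambda\St_k}\1\{M_k\le y\}$ is a $\Prob$-martingale with mean one.

\medskip\noindent
\textbf{Step 1:} \emph{Paths with a step larger than $y$.}

Let $E_n$ be the event that $X_k>y$ and $|\St_n-X_k|>\eps y$ for some $k\le n$. The variables $\St_n-X_k$, $n\ge k$, are independent of $X_k$. The inequalities of Doob and Marcinkiewicz--Zygmund give $\E\max_{j\le2N}|\St_j|^{2+\delta}\le CN^{1+\delta/2}$. Hence
\begin{equation}\label{eq:E}
\Prob\Big(\bigcup_{n\le2N}E_n\Big)\le C_\eps N\Fbar(y_i)\,4^{-i}(\log N)^{-1-\delta/2}.
\end{equation}
The factor $4^{-i}(\log N)^{-1-\delta/2}$ is summable over $i$ and dyadic $N$. By Lemma \ref{lem:basic}(a) and the Borel--Cantelli lemma, $Z_n[E_n]$ is negligible.

If $t\ge y_0$, then $t=t^*\ge y$, and
\begin{equation}\label{eq:incl}
\{M_n>(1+\eps)t\}\setminus E_n\subseteq\{\St_n>t,\,M_n>y\}\subseteq\{M_n>(1-\eps)t\}\cup E_n .
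\end{equation}
So, up to negligible terms, $Q_n(t)$ lies between $J_n((1+\eps)t^*)$ and $J_n((1-\eps)t^*)$.

If $t<y_0$, these three quantities are all at most $J_n(\sqrt N/2)$. We have
\begin{equation}\label{eq:small}
\Prob(M_{2N}>\sqrt N/2)\le CN^{-\delta/2},\qquad\Pbar_j(y_0)\ge N^{-\omega}\quad(j\ge N/2),
\end{equation}
the second bound because $\rho^2/\sigma^2<\omega$. By Lemma \ref{lem:basic}(a), eventually $J_n(\sqrt N/2)\le N^{-\delta/4}$. So all three quantities are negligible.

We also need the corresponding statement for probabilities. Take $y=y_0$, $N/2\le j\le2N$ and $t\le3\tau_0$. Estimates \eqref{eq:E}--\eqref{eq:small}, with $\eps$ arbitrarily small, give $\Prob(\St_j>t,M_j>y_0)=j\Fbar(t\vee\sqrt j)+o(H_j(t))$. By Theorem \ref{thm:nagaev}, uniformly in this range,
\begin{equation}\label{eq:q}
q_j(t)\coloneqq\Prob(\St_j>t,\,M_j\le y_0)=\Pbar_j(t)+o(H_j(t)).
\end{equation}

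\medskip\noindent
\textbf{Step 2:} \emph{The term $B_n(t)$ for $i\ge1$.}

Write $\tau=\tau_i$ and take $\lambda=(p+3)\tau^{-1}\log\tau$. Since $\tau^{-2}\log\tau\le\tau_0^{-2}\log\tau_0\le1/(b^2N)$, we have $\sigma^2N\lambda^2\le\log\tau$. Also $\e^{\lambda y}=\tau^{\rho/\sigma}$ with $\rho/\sigma<\delta$, so $N\lambda^{2+\delta}\e^{\lambda y}\le C$. By \eqref{eq:phi} and Doob's inequality,
\[
\Prob(\St_n>\tau\text{ and }M_n\le y\text{ for some }n\le2N)\le\e^{-\lambda\tau}(1\vee\varphi(\lambda))^{2N}\le C\tau^{-p-2}.
\]
The numbers $1/\tau_i$ are summable over $i$ and dyadic $N$. By Lemma \ref{lem:basic}(a), eventually $B_n(t)\le\tau^{-p-1}$ for all $n$ and all $t>2\tau_0$. Moreover $\Pbar_n(t)\le\e^{-\lambda\tau+\sigma^2N\lambda^2}\le\tau^{-p-2}$. As $H_n(t)\ge\Fbar(2\tau)$, both $B_n(t)$ and $W\Pbar_n(t)$ are negligible.

\medskip\noindent
\textbf{Step 3:} \emph{The term $B_n(t)$ for $i=0$.}

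From now on $y=y_0$. Put $r=\lceil N^{1/4}\rceil$ and $h=\sqrt N/\log N$. The standard asymptotics of $\Pbar$ and regular variation give
\begin{equation}\label{eq:shift}
\Pbar_j(t-x)\sim\Pbar_n(t),\qquad H_j(t-x)\sim H_n(t),
\end{equation}
uniformly in $t\le2\tau_0+1$, $|x|\le2h$ and $n-r-1\le j\le n$. By monotonicity in $t$, it suffices to treat integers $t\in[-N,2\tau_0+1]$. Indeed, for $t<-N$ we have $B_n(-N)\le B_n(t)\le W_n$ and $\Pbar_n(t)\to1$.

For $j\ge r$, let $D_j\in\G_j$ be the event that at least one of the following occurs:
\begin{enumerate}[(i)]
\item $|\St_k|>k^{2/3}$ for some $r\le k\le j$;
\item $M_j>h$;
\item $|L_{k+1}-ck|\le3k^{2/3}$ for some $r\le k<j$.
\end{enumerate}
These events increase with $j$. Let $U_n$ be the event that $L_{k+1}>ck+3k^{2/3}$ for some $r\le k<n$. With $A=\{\St_n>t,\,M_n\le y\}$, we write $B_n(t)=B^{(1)}+B^{(2)}+B^{(3)}$, where
\[
B^{(1)}=Z_n[A\cap D_n],\qquad B^{(2)}=Z_n[(A\cap U_n)\setminus D_n],\qquad B^{(3)}=Z_n[A\setminus(D_n\cup U_n)].
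\]
We compare each term with its conditional expectation given $\F_r$.

\medskip\noindent
\textbf{Step 3.1:} \emph{$B^{(1)}$ and $\bbE[B^{(1)}\mid\F_r]$ are negligible.}

Let $0\le\lambda\le3\tau_0/(\sigma^2N)$, so that $\e^{\lambda y}\le N^\omega$. Let $\Prob^\lambda$ make the pairs $(X_k,L_k)$ i.i.d., with density $\varphi(\lambda)^{-1}\e^{\lambda(X_1-c)}\1\{X_1\le y\}$ relative to their law under $\Prob$. For large $N$ we have $\varphi(\lambda)\ge\E[1+\lambda(X_1-c);X_1\le y]\ge1/2$. So the density is at most $2N^\omega$, and the steps have variance at most $CN^\omega$ under $\Prob^\lambda$. Using $|\e^z-1|\le|z|\e^{z_+}$, we also get
\[
|\E^\lambda[X_1-c]|\le2\E[|X_1-c|;X_1>y]+2\lambda N^\omega\sigma^2\le CN^{-1/2+2\omega}.
\]
Thus $|\E^\lambda\St_k|\le k^{2/3}/2$ for $k\le2N$.

We now bound the $\Prob^\lambda$-probabilities of (i)--(iii) for $j=2N$. Kolmogorov's inequality on the blocks $[2^lr,2^{l+1}r]$ bounds that of (i) by $CN^\omega r^{-1/3}$. That of (ii) is at most $CN^{1+\omega}h^{-2-\delta}$. That of (iii) is at most
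\[
2N^\omega\sum_{k\ge r}\Prob(|L_1-ck|\le3k^{2/3})\le CN^\omega\E[L_1^{2/3};L_1\ge cr/2]\le CN^\omega r^{-1/3},
\]
by the $L\log L$ condition. Hence $\Prob^\lambda(D_{2N})\le N^{-\omega}$ for large $N$.

The martingale
\[
\cM_k^\lambda\coloneqq\bbE\Big[Z_{2N}\big[\varphi(\lambda)^{-2N}\e^{\lambda\St_{2N}}\1\{M_{2N}\le y\}\1_{D_{2N}}\big]\,\Big|\,\F_k\Big],\qquad k\le2N,
\]
has mean $\Prob^\lambda(D_{2N})$. Restrict $\lambda$ to the multiples of $N^{-1/2}$ in the above range, of which there are $O(\sqrt{\log N})$. By Doob's inequality and the Borel--Cantelli lemma, eventually $\cM_k^\lambda\le N^{-\omega/2}$ for all these $\lambda$ and all $k\le2N$. Since $D_n\subseteq D_{2N}$, \eqref{eq:m21} gives
\[
B^{(1)}\le\e^{-\lambda t}\varphi(\lambda)^n\cM_n^\lambda,\qquad\bbE[B^{(1)}\mid\F_r]\le\e^{-\lambda t}\varphi(\lambda)^n\cM_r^\lambda .
\]
Choose the largest admissible $\lambda$ with $\lambda\le t_+/(\sigma^2n)$. We have $N\lambda^{2+\delta}N^\omega\to0$, so \eqref{eq:phi} gives
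\[
\e^{-\lambda t}\varphi(\lambda)^n\le C\exp\Big(-\frac{t_+^2}{2\sigma^2n}\Big)\le C\sqrt{\log N}\;\Pbar_n(t).
\]
This proves the claim.

\medskip\noindent
\textbf{Step 3.2:} \emph{$B^{(2)}$ and $\bbE[B^{(2)}\mid\F_r]$ are negligible.}

A particle counted in $B^{(2)}$ has an ancestor $v$ in some generation $k\ge r$ with $\e^{-V_v}[W_1]_v>\exp(2k^{2/3})$. But $\e^{-V_v}[W_1]_v\le W_{k+1}\le W^*$. So eventually $B^{(2)}=0$ for all $n$ and $t$.

On $(A\cap U_n)\setminus D_n$ we have $\St_r\le r^{2/3}\le h$, and for some $r\le k<n$ both $L_{k+1}>ck$ and $X_{k+1}\le h$. The other $n-r-1$ centered steps after time $r$ then sum to more than $t-2h$. By independence,
\[
\bbE[B^{(2)}\mid\F_r]\le W_r\,\Prob(\St_{n-r-1}>t-2h)\sum_{k\ge r}\Prob(L_1>ck).
\]
The sum tends to zero by the $L\log L$ condition. The probability is at most $CH_n(t)$ by Theorem \ref{thm:nagaev} and \eqref{eq:shift}.

\medskip\noindent
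\textbf{Step 3.3:} \emph{$B^{(3)}-\bbE[B^{(3)}\mid\F_r]$ is negligible.}

Put $\Pi_k=\bbE[B^{(3)}\mid\F_k]$. For $r\le k<n$, use \eqref{eq:m21} to write $\Pi_{k+1}=\sum_{|u|=k}Y_u$, where $Y_u$ is the contribution of the children of $u$. Given $\F_k$, the $Y_u$ are independent, and $0\le Y_u\le\e^{-V_u}[W_1]_u$. Outside $D_n\cup U_n$ we have $L_{k+1}-S_k\le-2k^{2/3}$. So $Y_u=0$ unless $\e^{-V_u}[W_1]_u\le\exp(-2k^{2/3})$. Consequently
\[
\bbE(\Pi_n-\Pi_r)^2\le\sum_{k=r}^{n-1}\bbE\sum_{|u|=k}Y_u^2\le\sum_{k\ge r}\exp(-2k^{2/3})\le\exp(-N^{1/6})
\]
for large $N$. There are $O(N^2)$ pairs $(n,t)$, and $H_n(t)\ge N^{-C}$ for all of them. Chebyshev's inequality and the Borel--Cantelli lemma prove the claim.

\medskip\noindent
\textbf{Step 3.4:} \emph{The conditional mean.}

By Steps 3.1--3.3, $B_n(t)$ differs by a negligible amount from
\[
\bbE[B_n(t)\mid\F_r]=Z_r\big[\1\{M_r\le y\}\,q_{n-r}(t-\St_r)\big].
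\]
Paths in $D_r$ contribute at most $\bbE[B^{(1)}\mid\F_r]$, which is negligible. Outside $D_r$ we have $M_r\le y$ and $|\St_r|\le h$. There, \eqref{eq:q} and \eqref{eq:shift} give $q_{n-r}(t-\St_r)=\Pbar_n(t)+o(H_n(t))$ uniformly. Finally, $\Prob(D_r)\le Cr^{-1/3}+Crh^{-2}$ is summable over dyadic $N$. Hence $W_r-Z_r[D_r]\to W$ almost surely. So $B_n(t)-W\Pbar_n(t)$ is negligible, and the proposition is proved. \qed

\appendix
\section{Proof of Proposition \ref{prop:sharp}}\label{sec:sharp}
In Example \ref{exa}(a), all steps are positive, all generations are finite, and $W_n=1$. Write $\nu_u$ for the number of children of $u$. Call $u$ \emph{typical} if $c|u|/2\le V_u\le3c|u|/2$. By \eqref{eq:conc}, the typical particles of generation $k$ have total weight tending to $1$ almost surely.

Fix $K\ge1$. Below we construct numbers $\ell_k\ge1$ and a set $\mathcal K\subseteq\N$ with $\sum_{k\in\mathcal K}1/\ell_k=\infty$. To each typical $u$ in a large generation $k\in\mathcal K$ we assign an integer $n_u$ and a number $s_u$, depending only on $k$ and $V_u$, such that
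\begin{equation}\label{eq:assign}
k<n_u\le\ell_k,\qquad cn_u\le s_u\le T_{n_u},\qquad K\e^{V_u}\le s_u^p/n_u\le2K\e^{V_u}.
\end{equation}

Suppose that $\log\nu_u>2s_u$. Then all descendants of $u$ in generation $n_u$ lie above $cn_u+s_u$, and their total weight is $\e^{-V_u}$. Therefore
\begin{equation}\label{eq:spike}
\Zbar_{n_u}(cn_u+s_u)\ge\e^{-V_u}\ge Kn_us_u^{-p}.
\end{equation}
Given $\F_k$, the events $\{\log\nu_u>2s_u\}$ are independent, with probabilities at least $\e^{-V_u}/(CK\ell_k)$. So, almost surely for large $k\in\mathcal K$, one of them occurs with conditional probability at least $1-\exp(-1/(2CK\ell_k))$. These probabilities have infinite sum. By L\'evy's conditional Borel--Cantelli lemma, \eqref{eq:spike} almost surely occurs with arbitrarily large $n_u$. Since $\Prob(\St_{n_u}>s_u)\sim n_us_u^{-p}$ and $K$ is arbitrary, the upper limits in the proposition are infinite. It remains to arrange \eqref{eq:assign}.

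(a) Let $\ell_k=\min\{n>k:\log T_n\ge2ck\}$. Then
\[
\sum_{k\ge1}\frac1{\ell_k}=\sum_{k\ge1}\sum_{n\ge\ell_k}\frac1{n(n+1)}=\sum_{n\ge1}\frac{(n-1)\wedge\lfloor(\log T_n)/(2c)\rfloor}{n(n+1)}=\infty .
\]
To see the divergence, suppose first that $\log T_n\ge2cn$ for infinitely many $n$. By monotonicity, each such $n\ge2$ gives a block $[n,2n]$ whose contribution is bounded away from zero. Otherwise the divergence follows directly from the failure of \eqref{eq:test}.

The sum remains infinite over $\mathcal K=\{k:\ell_k\le k^2\}$. Take $n_u=\ell_k$ and $s_u=(K\ell_k\e^{V_u})^{1/p}$. For large $k\in\mathcal K$ we have $s_u\ge\e^{ck/(2p)}\ge cn_u$ and $\log s_u\le2ck\le\log T_{n_u}$. So \eqref{eq:assign} holds.

(b) Convergence in $L^1$ follows from Corollary \ref{cor:iff} and Remark \ref{rem}(b). Put $T_n=t_n$. Let $n_u$ be the least $n\ge3$ with $t_n^p/n\ge K\e^{V_u}$, and let $s_u=t_{n_u}$. For typical $u$ in generation $k$, the number $n_u$ is of order $k\log k$. Since $t_{n+1}/t_n\to1$, \eqref{eq:assign} holds for large $k$, with $\ell_k=Ck\log k$ and $\mathcal K$ the set of all large integers. Here \eqref{eq:spike} concerns the threshold $t_{n_u}$ itself, as required. \qed

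\end{document}
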